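\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\EM}{\mathbf{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\h}[1]{\widehat{#1}}

\title{Generalized differential cohomology \\ and the Steenrod squares}
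\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a graded commutative differential cohomology theory, the square of a class of odd degree is flat. We prove that it is given by a Steenrod operation of the underlying generalized cohomology theory. This extends Gomi's formula for differential characters and answers a question he raised. We obtain closed formulae in every odd degree for twisted complex $K$-theory and for real $K$-theory. As an application, the self-pairings of Ramond-Ramond fields are expressed as mod $2$ indices.
\end{abstract}


\section{Introduction}
\label{sec:introduction}

\textit{Generalized differential cohomology}, constructed by Hopkins and Singer \cite{H-S}, combines a generalized cohomology theory with differential forms. For ordinary cohomology it gives the differential characters of Cheeger and Simons \cite{Chee-S}. For $K$-theory it gives the groups that classify Ramond-Ramond fields.

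\medskip

Let us fix the notation. Let $E$ be a ring spectrum, $V$ a commutative differential graded algebra over $\R$, and $c : E \to \EM V$ a multiplicative map to the Eilenberg-MacLane spectrum which induces $\pi_*E \otimes \R \cong \pi_* \EM V$. For a manifold $X$, the differential cohomology group $\h{E}^n(X)$ fits into the exact sequences
\begin{gather*}
0 \to E^{n-1}(X; \R/\Z) \to \h{E}^n(X) \overset{R}{\to} \Omega^n(X; V), \\
E^{n-1}(X) \overset{c}{\to} \Omega^{n-1}(X; V)/\mathrm{im}\, d \overset{a}{\to} \h{E}^n(X) \overset{I}{\to} E^n(X) \to 0.
\end{gather*}
Elements of the kernel of $R$ are called \textit{flat}. We write $x = I(\hat{x})$ for $\hat{x} \in \h{E}^n(X)$. These groups carry a cup product \cite{Bu,B-G,Up}, and our subject is the map
$$
\hat{q} : \ \h{E}^n(X) \longrightarrow \h{E}^{2n}(X), \qquad \hat{q}(\hat{x}) = \hat{x} \cup \hat{x},
$$
for odd $n$. Graded commutativity implies that $\hat{q}(\hat{x})$ is flat and is killed by $2$, but does not determine it.

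For ordinary cohomology, Gomi \cite{Go} proved that $\hat{q}$ is induced by the Steenrod square $\Sq^{n-1}$ (see also \cite[Section 3.4]{Bu}), and asked for counterparts in generalized differential cohomology. Grady and Sati \cite{G-S} later characterized the primary operations on differential characters, and extended Gomi's relation to stacks and to Steenrod squares of other degrees. These results concern ordinary cohomology. For (twisted) $K$-theory, Freed, Moore and Segal \cite{F-M-S} showed that a related self-pairing is non-trivial in general. It defines the $\Z_2$-grading of their Heisenberg group of Ramond-Ramond fields.

\medskip

In this paper we answer Gomi's question. By a \textit{cup-$1$ structure} on $E$ we mean a homotopy between the product of $E$ and its opposite. For odd $n$, it defines an operation
$$
\Sq_E : \ E^n(X) \longrightarrow E^{2n-1}(X; \Z_2)
$$
(Definition \ref{dfn:Sq}). This is $\Sq^{n-1}$ for ordinary cohomology, and is a component of tom Dieck's operation for complex cobordism. The inclusion $\Z_2 \subset \R/\Z$ induces
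$$
j : \ E^{2n-1}(X; \Z_2) \longrightarrow E^{2n-1}(X; \R/\Z) \subset \h{E}^{2n}(X).
$$
Our main result is the following.

\begin{ithm} \label{ithm:main}
The formula $\hat{q} = j \circ \Sq_E \circ I$ holds for all $X$ and all odd $n$ in each of the following cases:
\begin{itemize}
\item[(a)] $c$ is a map of $E_\infty$-ring spectra, and $E$ has its canonical cup-$1$ structure;
\item[(b)] $\pi_*E \otimes \Q$ is concentrated in even degrees, and $E$ has any cup-$1$ structure;
\item[(c)] each $\pi_i E$ is finitely generated, and the cup product on $\h{E}^*$ is graded commutative. In this case a suitable cup-$1$ structure exists automatically.
\end{itemize}
\end{ithm}

Every $E_\infty$-ring spectrum admits a map $c$ as in (a) \cite{B-G}. Case (c) says that, for theories of finite type, graded commutativity is the only hypothesis needed. We prove a more general statement, Theorem \ref{thm:main}, which also covers twisted theories.

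For $K$-theory the square can be evaluated completely. We suppress the powers of the Bott element, and write $R(\hat{x}) = \omega_1 + \omega_3 + \cdots$, where $\omega_i$ is an $i$-form. Let $\hat{\eta}$ be the non-zero element of $KO^{-2}(\pt; \R/\Z) \cong \Z_2$. If $n \equiv 3 \bmod 4$, then $x \in KO^n(X)$ is a real or quaternionic virtual bundle on $S^1 \wedge X_+$. Its exterior square is real, and gives $\lambda^2(x) \in KO^{-1}(X) \cong KO^{2n+1}(X)$.

\begin{ithm} \label{ithm:K}
Let $n$ be odd.
\begin{itemize}
\item[(a)] For any $B$-field $\tau$ on $X$ and any $\hat{x} \in \h{K}^n(X; \tau)$, we have in $\h{K}^{2n}(X; 2\tau)$
$$
\hat{x} \cup \hat{x} = a \Bigl( \, \sum_{k \ge 0} 2^{k-1} \omega_{2k+1} \Bigr)
= a \Bigl( \frac{1}{2}\omega_1 + \omega_3 + 2 \omega_5 + \cdots \Bigr).
$$
\item[(b)] If $n \equiv 1 \bmod 4$, then the same formula holds for $\hat{x} \in \h{KO}{}^n(X)$.
\item[(c)] If $n \equiv 3 \bmod 4$, then $\hat{x} \cup \hat{x} = \hat{\eta} \cdot \lambda^2(x)$ for $\hat{x} \in \h{KO}{}^n(X)$.
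\end{itemize}
\end{ithm}

Applying $I$ to (b) and (c) recovers the known topological identities $x^2 = 0$ and $x^2 = \eta \lambda^2(x)$ (see \cite{Cr,Fok}). These identities do not determine $\hat{x} \cup \hat{x}$, as the case $X = S^1$, $n = 1$ already shows.

Our last result concerns the self-pairings. For $x \in K^n(X; \tau)$, the product $x \bar{x}$ with the complex conjugate has a canonical real refinement $N(x) \in KO^0(X)$. On a closed spin manifold $Y$ of dimension $8d+1$, we write $\ind_2$ for the Gysin maps from $KO^0(Y)$ and $KO^{-1}(Y)$ to $KO^{-8d-1}(\pt) = \Z_2$ and $KO^{-8d-2}(\pt) = \Z_2$.

\begin{ithm} \label{ithm:RR}
For such a manifold $Y$, the following hold in $\R/\Z$:
\begin{itemize}
\item[(a)] $\int_Y \hat{x} \cup \bar{\hat{x}} = \frac{1}{2} \ind_2 N(x)$ for any $\tau$, any $n$ and any $\hat{x} \in \h{K}^n(Y; \tau)$;
\item[(b)] $\int_Y \hat{x} \cup \hat{x} = \frac{1}{2} \ind_2 \lambda^2(x)$ for any $\hat{x} \in \h{KO}{}^{-1}(Y)$.
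\end{itemize}
\end{ithm}

For $\dim Y = 9$, these are the self-pairings of Ramond-Ramond fields of type II and type I. The use of the mod $2$ index of $x\bar{x}$ in this subject goes back to Witten \cite{Wi} (see also \cite{F-H}). When $n = 0$ and $\tau = 0$, part (a) follows directly from the eta invariant formula for $\int_Y$ \cite{F-L,Kl}, and we claim no novelty in that case.

\bigskip

Section \ref{sec:topological} is topological: we define $\Sq_E$ and compute it by standard methods for power operations. In Section \ref{sec:differential}, we recall the cup product on differential cohomology, analyze its graded commutativity, and prove Theorem \ref{ithm:main}. Section \ref{sec:K} contains the proofs of Theorems \ref{ithm:K} and \ref{ithm:RR}.


\section{The cup product on generalized cohomology}
\label{sec:topological}

Manifolds are smooth and have the homotopy type of finite CW complexes. We work in the symmetric monoidal $\infty$-category of spectra, so that limits and colimits are homotopy limits and colimits. We write $E^X$ for the function spectrum, so that $E^n(X) = \pi_{-n}E^X$.


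\subsection{Equivariant pairings}

Let $G$ be $\Z$ or $\Z_2$, with generator $t$. By a \textit{$G$-spectrum} we mean a functor from $BG$ to spectra, and $[-,-]_G$ denotes homotopy classes of $G$-maps. A $\Z_2$-spectrum is a $\Z$-spectrum by restriction to $B\Z = \RP^1 \subset \RP^\infty = B\Z_2$. For any spectrum $A$, the transposition $T$ makes $A \wedge A$ into a $\Z_2$-spectrum. In particular $S^m \wedge S^m = S^{m(1+\xi)}$, where $\xi$ is the sign representation. We also write $\xi$ for the associated line bundle on $\RP^\infty$.

A \textit{$G$-pairing} from a spectrum $A$ to a $G$-spectrum $B$ is a $G$-map $\mu : A \wedge A \to B$. For $x \in \pi_{-n}A$ we put
$$
P(x) = \mu \circ (x \wedge x) \in [S^{-n} \wedge S^{-n}, B]_G.
$$
Let $\beta : [S^{-n} \wedge S^{-n}, B]_G \to \pi_{-2n}B$ be the map forgetting the action. Then $\beta P(x)$ is the square $\mu(x, x)$.

\begin{lem} \label{lem:vanishing}
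Let $f : B' \to B$ be a map of $\Z$-spectra with fibre $W$. If $1 - (-1)^n t$ is bijective on $\pi_*W$, then $f$ induces an isomorphism on $[S^{-n} \wedge S^{-n}, -]_\Z$.
\end{lem}

\begin{proof}
Let $F$ be the spectrum of all maps $S^{-n} \wedge S^{-n} \to W$, and $t'$ the conjugation action of the generator on $F$. Since $B\Z$ is a circle, the spectrum of $\Z$-maps is the fibre of $1 - t' : F \to F$. The transposition of $S^{-n} \wedge S^{-n}$ has degree $(-1)^n$, so $t'$ acts on $\pi_*F = \pi_{*-2n}W$ as $(-1)^n t$. Hence this fibre is zero.
\end{proof}


\subsection{The Steenrod squaring operation}

Let $M = S^0 \cup_2 e^1$ be the Moore spectrum. We use the identification
$$
E^k(X; \Z_2) = [\Sigma^{-k-1}M, E^X] = \tilde{E}^{k+2}(X_+ \wedge \RP^2).
$$
The reduction $\rho : E^k(X) \to E^k(X; \Z_2)$ is the pull-back from the top cell, and the Bockstein is the restriction to the bottom cell.

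For odd $n$, the homotopy orbit spectrum $(S^{-n} \wedge S^{-n})_{h\Z}$ is the cofibre of $1 - T \simeq 2$, and so is equivalent to $\Sigma^{-2n}M$. The equivalence is unique up to sign, since $[M, M] = \Z/4$ is generated by the identity. Giving $E^X$ the trivial action, we obtain
\begin{equation} \label{eq:mod2}
[S^{-n} \wedge S^{-n}, E^X]_\Z = E^{2n-1}(X; \Z_2),
\end{equation}
and $\beta$ becomes the Bockstein. The sign will not matter, because $2j = 0$.

\begin{dfn} \label{dfn:Sq}
Let $E$ be a ring spectrum in the homotopy category, with product $\mu$. A \textit{cup-$1$ structure} is a homotopy $\mu \simeq \mu T$. Equivalently, it is a refinement of $\mu$ to a $\Z$-pairing, with the trivial action on the target. It makes $E^X \wedge E^X \to E^X$ into a $\Z$-pairing. For odd $n$ and $x \in E^n(X)$, we put
$$
\Sq_E(x) = P(x) \in E^{2n-1}(X; \Z_2).
$$
\end{dfn}

Suppose now that $E$ is an $E_\infty$-ring spectrum. Then $\mu$ is a $\Z_2$-pairing, which gives the canonical cup-$1$ structure. Suppose also that $m = 0$ or that $E$ is complex oriented. For a pointed space $Z$ and $y \in \tilde{E}^{2m}(Z)$, the Thom isomorphism for $-m(\xi \otimes \C)$ converts $P(y)$ into the \textit{total Steenrod operation} \cite{tD,BMMS}
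$$
\mathcal{P}(y) \in \tilde{E}^{4m}(Z \wedge \RP^\infty_+).
$$

\begin{lem} \label{lem:total}
In this situation, let $n = 2m-1$, and let $\tilde{x} \in \tilde{E}^{2m}(S^1 \wedge X_+)$ be the suspension of $x \in E^n(X)$. Then the restriction of $\mathcal{P}(\tilde{x})$ to $\RP^2$ lies in the summand
$$
\tilde{E}^{4m}(S^1 \wedge X_+ \wedge \RP^2) = E^{2n-1}(X; \Z_2),
$$
and equals $\pm \Sq_E(x)$.
\end{lem}

\begin{proof}
We have $S^{-n} \wedge S^{-n} = S^{1+\xi} \wedge S^{-2m(1+\xi)}$. So the Thom isomorphism converts $P(x)$ into a class
$$
p \in \tilde{E}^{4m}(S^1 \wedge X_+ \wedge (S^\xi)_{h\Z_2}).
$$
The class $\mathcal{P}(\tilde{x})$ is the pull-back of $p$ along the diagonal $S^1 \to S^1 \wedge S^1$, that is, along the zero section $\RP^\infty_+ \to (S^\xi)_{h\Z_2}$. The Thom space $(S^\xi)_{h\Z_2}$ is $\RP^\infty$, and the zero section is homotopic to the identity on $\RP^\infty$. Moreover, $(S^\xi)_{h\Z} \to (S^\xi)_{h\Z_2}$ is the inclusion $\RP^2 \subset \RP^\infty$. Hence the restriction of $\mathcal{P}(\tilde{x})$ to $\RP^2$ is the restriction of $p$ from $\Z_2$ to $\Z$. Over $\RP^1$ the complex bundle $\xi \otimes \C$ is trivial, so there the Thom isomorphism is induced by an equivalence of Thom spectra. It therefore agrees with (\ref{eq:mod2}) up to sign.
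\end{proof}

For $E = \EM\Z$, the mod $2$ reduction of $\mathcal{P}(y)$ is $\sum_i \Sq^{2m-i}(y) \, w_1(\xi)^i$. Taking the coefficient of $w_1(\xi)^2$, we find
\begin{equation} \label{eq:ordinary}
\Sq_{\EM\Z} = \Sq^{n-1} \circ \rho.
\end{equation}


\subsection{The squaring operation in $K$-theory}

Let $E$ be $K$ or $KO$, with the $E_\infty$-structure given by the tensor product. We use the following facts (\cite{At1}, \cite[Chapter VIII]{BMMS}). For $m \ge 0$ and $x \in E^{-m}(X) = \tilde{E}^0(S^m \wedge X_+)$, the class $P(x)$ is the image in Borel cohomology of Atiyah's tensor square
$$
x^{\otimes 2} \in \tilde{E}^0_{\Z_2}(S^{m\xi} \wedge S^m \wedge X_+),
$$
where $E_{\Z_2}$ is the $K$-theory of equivariant bundles. The restriction of $x^{\otimes 2}$ to the fixed point set $S^m \wedge X_+$ is
\begin{equation} \label{eq:Atiyah}
x^2 + (\xi - 1)\lambda^2(x),
\end{equation}
computed in the $\lambda$-ring $E^0(S^m \wedge X_+)$. Putting $\xi = -1$ gives the Adams operation $\psi^2(x)$. We write $\ch_i(x) \in H^i(X; \R)$ for the components of the Chern character of $x$, or of its complexification.

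\begin{prop} \label{prop:Sq_K}
Let $E$ be $K$ or $KO$.
\begin{itemize}
\item[(a)] For $x \in E^{-1}(X)$ we have $\Sq_E(x) = \pm \lambda^2(x) \cdot e$, where $e = \xi - 1 \in \tilde{E}^0(\RP^2) = E^{-2}(\pt; \Z_2)$.
\item[(b)] Let $m = 4l - 1$ with $l \ge 1$. For $x \in E^{-m}(X)$, there is $\theta \in E^{-2m-1}(X)$ such that $\Sq_E(x) = \rho(\theta)$ and $\ch_{2k+1}(\theta) = 2^k \ch_{2k+1}(x)$ for all $k$.
\end{itemize}
\end{prop}

\begin{proof}
Products vanish on a suspension, so (a) follows from (\ref{eq:Atiyah}) and Lemma \ref{lem:total}.

For (b), put $Z = S^m \wedge X_+$. The representation $4l\xi$ factors through $SU(2l)$, and hence is spin. Let $U \in \tilde{E}^{4l}_{\Z_2}(S^{4l\xi})$ be its Thom class. The equivariant Thom isomorphism \cite{At3} gives
$$
\tilde{E}^*_{\Z_2}(S^{4l\xi} \wedge Z) = \tilde{E}^{*-4l}(Z) \, U \oplus \tilde{E}^{*-4l}(Z) \, \xi U.
$$
In the cofibration $S^{m\xi} \to S^{4l\xi} \to (\Z_2)_+ \wedge S^{4l}$, the second map is a Pontryagin-Thom collapse. It induces the transfer $z \mapsto \pm z (1 + \xi) U$ on $\tilde{E}^{*-4l}(Z)$, which is injective. Therefore $\tilde{E}^*_{\Z_2}(S^{m\xi} \wedge Z) = \tilde{E}^{*-4l}(Z) \, U'$, where $U'$ is the restriction of $U$. So we can write
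$$
x^{\otimes 2} = \theta \, U', \qquad \theta \in \tilde{E}^{-4l}(Z) = E^{-2m-1}(X).
$$
The map
$$
(S^{m\xi})_{h\Z} = \RP^{m+1}/\RP^{m-1} \longrightarrow (S^{4l\xi})_{h\Z_2} = \RP^\infty/\RP^m
$$
is the collapse onto the top cell followed by the inclusion of the bottom cell. Hence $U'$ restricts to $\rho(1)$ on $(S^{m\xi})_{h\Z}$, and $\Sq_E(x) = \rho(\theta)$.

To find $\ch(\theta)$, we complexify, restrict to the fixed point set, and put $\xi = -1$. Up to a unit and a power of the Bott element, $U$ restricts to the Euler class $(1 - \xi)^{2l}$. Thus $\psi^2(x) = \pm 2^{2l} \theta$ in the complex $K$-theory of $Z$. On $Z$, the component $\ch_{2k+1}(x)$ has degree $2(2l+k)$, so $\psi^2$ multiplies it by $2^{2l+k}$. Replacing $\theta$ by $-\theta$ if necessary, we obtain (b).
\end{proof}


\section{Generalized differential cohomology}
\label{sec:differential}


\subsection{Homotopy presentation}

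We use the pull-back description of \cite{H-S,Bu,B-G}, in a form which allows twists. The Eilenberg-MacLane functor $\EM$ from cochain complexes to spectra is lax symmetric monoidal, and $\pi_{-n}\EM\Omega = H^n(\Omega)$.

\begin{dfn}
A \textit{triple} $(A, \Omega_A, c)$ consists of a spectrum $A$, a cochain complex $\Omega_A$ over $\R$, and a map $c : A \to \EM\Omega_A$. Let $A_\fl$ be the fibre of $c$, and $\Omega_A^{\ge n}$ the subcomplex of elements of degree at least $n$. We put
$$
\h{A}(n) = A \times_{\EM\Omega_A} \EM\Omega_A^{\ge n}, \qquad \h{A}^n = \pi_{-n}\h{A}(n).
$$
\end{dfn}

By construction, there are fibre sequences
\begin{equation} \label{eq:fibre}
A_\fl \to \h{A}(n) \overset{R}{\to} \EM\Omega_A^{\ge n}, \qquad
\Sigma^{-1}\EM(\Omega_A/\Omega_A^{\ge n}) \overset{a}{\to} \h{A}(n) \overset{I}{\to} A.
\end{equation}
Since $\pi_{1-n}\EM\Omega_A^{\ge n} = 0$, the group $\pi_{-n}A_\fl$ is the subgroup of flat classes in $\h{A}^n$.

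Let $(E, V, c)$ be as in Section \ref{sec:introduction}. The de Rham theorem gives an equivalence of $E_\infty$-ring spectra $(\EM V)^X \simeq \EM\Omega^*(X; V)$ \cite{Bu,B-G}. So $(E^X, \Omega^*(X; V), c)$ is a triple, and its groups are by definition $\h{E}^n(X)$. Writing $S\Gamma$ for the Moore spectrum of an abelian group $\Gamma$, we have $E \wedge S\R \simeq \EM V$ and $E_\fl = \Sigma^{-1} E \wedge S(\R/\Z)$. The exact sequences in Section \ref{sec:introduction} follow from (\ref{eq:fibre}).


\subsection{The cup product}

\begin{dfn}
A \textit{pairing} from a triple $(A, \Omega_A, c)$ to a triple $(B, \Omega_B, c)$ consists of a map $\mu : A \wedge A \to B$, a cochain map $\Omega_A \otimes \Omega_A \to \Omega_B$, and a homotopy filling the square
$$
\begin{CD}
A \wedge A @>{\mu}>> B \\
@V{c \wedge c}VV @VV{c}V \\
\EM\Omega_A \wedge \EM\Omega_A @>>> \EM\Omega_B.
\end{CD}
$$
It is a \textit{$G$-pairing} if $G$ acts on the second triple, the cochain map is equivariant, and the square is given as a square of $G$-spectra.
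\end{dfn}

The cochain map carries $\Omega_A^{\ge p} \otimes \Omega_A^{\ge q}$ into $\Omega_B^{\ge p+q}$. So a pairing induces a map of pull-backs
$$
\hat{\mu} : \ \h{A}(p) \wedge \h{A}(q) \longrightarrow \h{B}(p+q),
$$
and hence a \textit{cup product} $\cup : \h{A}^p \otimes \h{A}^q \to \h{B}^{p+q}$. For a $G$-pairing and $p = q$, the construction takes place in $G$-spectra. Then $\hat{\mu}$ is a $G$-pairing, and $I \hat{\mu} \simeq \mu (I \wedge I)$ as $G$-maps.

The cup product on $\h{E}^*(X)$ is obtained in this way from a homotopy $h$ between $c\mu$ and $\mu_V (c \wedge c)$, where $\mu_V$ is the product of $\EM V$. We regard $h$ as a part of the multiplicative map $c$.


\subsection{The graded commutativity}

We call a cup-$1$ structure on $E$ \textit{compatible} if $h$ refines to a homotopy of $\Z$-maps. In this case we get a $\Z$-pairing from $(E^X, \Omega^*(X; V), c)$ to itself, with the trivial action on the target.

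\begin{prop} \label{prop:compatible}
The following hold.
\begin{itemize}
\item[(a)] If $c$ is an $E_\infty$-map, then the canonical cup-$1$ structure is compatible.
\item[(b)] If $\pi_*E \otimes \Q$ is concentrated in even degrees, then every cup-$1$ structure is compatible.
\item[(c)] Suppose that each $\pi_iE$ is finitely generated. Then a compatible cup-$1$ structure exists if and only if $\h{E}^*(X)$ is graded commutative for all $X$.
\end{itemize}
\end{prop}

\begin{proof}
In (a), $h$ is a homotopy of $\Z_2$-maps by the definition of an $E_\infty$-map.

For the rest, let $\mathcal{L}$ be the fibre of
$$
c_* : \ \Map(E \wedge E, E) \longrightarrow \Map(E \wedge E, \EM V)
$$
over $\mu_V(c \wedge c)$. This base point is a $\Z_2$-map, so $T$ acts on $\mathcal{L}$. The pair $\ell = (\mu, h)$ is a point of $\mathcal{L}$. A cup-$1$ structure is compatible exactly when it lifts to a path from $\ell$ to $T\ell$. The obstruction lies in $\pi_1\Map(E \wedge E, \EM V)$. This is the group of maps of degree one from $\pi_*E \otimes \pi_*E \otimes \Q$ to $\pi_*E \otimes \R$, which vanishes in case (b).

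The set $\pi_0\mathcal{L}$ is a torsor under $[E \wedge E, E_\fl]$. Put $\delta = T\ell - \ell$, so that a compatible cup-$1$ structure exists if and only if $\delta = 0$. The point $T\ell$ defines the opposite of the cup product defined by $\ell$. Hence
$$
(-1)^{pq} \hat{y} \cup \hat{x} - \hat{x} \cup \hat{y} = \delta(x, y) \in E_\fl^{p+q}(X)
$$
for $\hat{x} \in \h{E}^p(X)$ and $\hat{y} \in \h{E}^q(X)$. Thus $\delta = 0$ implies graded commutativity.

Conversely, assume graded commutativity. The map $I$ is surjective, and every finite complex is homotopy equivalent to a manifold. So $\delta(x, y) = 0$ for all classes $x, y$ on finite complexes. Applying this to products of two complexes, we see that $\delta$ vanishes on $F \wedge F$ for every map from a finite spectrum $F$ to $E$. As $\pi_*E$ is countable, $E$ is the colimit of a sequence of finite spectra $F_i$. The Milnor sequence then places $\delta$ in
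$$
{\varprojlim}^1 \, E^{-2}(F_i \wedge F_i; \R/\Z).
$$
This tower is an extension of a tower of finite groups by the tower of compact tori $E^{-2}(F_i \wedge F_i) \otimes \R/\Z$. Both satisfy the Mittag-Leffler condition, so $\delta = 0$.
\end{proof}


\subsection{The main theorem}

\begin{lem} \label{lem:j}
Let $(B, \Omega_B, c)$ be a triple with a $\Z$-action such that $t = (-1)^{n+1}$ on $\Omega_B$. Then the maps $B_\fl \to \h{B}(2n) \to B$ induce isomorphisms on $[S^{-n} \wedge S^{-n}, -]_\Z$. Hence we obtain a homomorphism
$$
j : \ [S^{-n} \wedge S^{-n}, B]_\Z \cong [S^{-n} \wedge S^{-n}, B_\fl]_\Z
\overset{\beta}{\longrightarrow} \pi_{-2n}B_\fl \subset \h{B}^{2n}.
$$
If $n$ is odd and $B = E^X$ has the trivial action, then $j$ is induced by the inclusion of coefficients $\Z_2 \subset \R/\Z$.
\end{lem}

\begin{proof}
By (\ref{eq:fibre}), the fibres of the two maps are $\Sigma^{-1}\EM\Omega_B^{\ge 2n}$ and $\Sigma^{-1}\EM(\Omega_B/\Omega_B^{\ge 2n})$. Their homotopy groups are real vector spaces on which $1 - (-1)^n t = 2$. So Lemma \ref{lem:vanishing} applies.

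For the last assertion, put $C = \Sigma^{-1}S(\R/\Z)$, so that $B_\fl = E^X \wedge C$. Let $DM \simeq \Sigma^{-1}M$ be the dual of $M$, that is, the fibre of $2 : S^0 \to S^0$. By (\ref{eq:mod2}), the map $j$ is induced by smashing $E^X$ with
$$
DM \overset{\simeq}{\longleftarrow} DM \wedge C \longrightarrow C.
$$
The second arrow is the fibre of $2 : C \to C$. After a suspension, we thus have a map $M \to S(\R/\Z)$ which induces $\Z_2 \subset \R/\Z$ on $\pi_0$. Such a map is unique up to homotopy, since $\pi_1 S(\R/\Z) = 0$.
\end{proof}

In particular, for $B = E^X$ the map $j$ is $E^*(X)$-linear and is killed by $2$. Comparing the coefficient sequences $\Z \to \Z \to \Z_2$ and $\Z \to \R \to \R/\Z$, we also get
\begin{equation} \label{eq:j_rho}
j(\rho(\theta)) = a\bigl( \tfrac{1}{2} c(\theta) \bigr) \qquad \text{for } \theta \in E^{2n-1}(X).
\end{equation}

We can now compute the square. The idea of lifting the cup-$1$ product to the differential theory is taken from \cite{Go}. Lemma \ref{lem:j} replaces the division of a real cochain by $2$ used there.

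\begin{thm} \label{thm:main}
Suppose we are given a $\Z$-pairing from $(A, \Omega_A, c)$ to $(B, \Omega_B, c)$ such that $t = (-1)^{n+1}$ on $\Omega_B$. Then $\hat{x} \cup \hat{x} = j(P(x))$ for every $\hat{x} \in \h{A}^n$.
\end{thm}

\begin{proof}
The $\Z$-pairing $\hat{\mu}$ defines $P(\hat{x}) \in [S^{-n} \wedge S^{-n}, \h{B}(2n)]_\Z$, and we have
$$
\beta P(\hat{x}) = \hat{x} \cup \hat{x}, \qquad I_* P(\hat{x}) = P(x).
$$
By Lemma \ref{lem:j}, $P(\hat{x})$ is the image of an element $u \in [S^{-n} \wedge S^{-n}, B_\fl]_\Z$. The second equation says that $u$ is the unique lift of $P(x)$, so that $j(P(x)) = \beta(u)$. The first equation says that $\beta(u) = \hat{x} \cup \hat{x}$.
\end{proof}

Theorem \ref{ithm:main} follows from Theorem \ref{thm:main} and Proposition \ref{prop:compatible}.

\medskip

Theorem \ref{thm:main} applies equally to the twisted theories of Bunke and Nikolaus \cite{B-N}, for any $E_\infty$-ring spectrum. The global sections of a differential twist form a triple, which has a $\Z_2$-pairing to the triple of the tensor square of the twist. When the twisted de Rham complex has the form $(\Omega^*(X; V), d + \gamma)$, the transposition acts trivially on its tensor square $(\Omega^*(X; V), d + 2\gamma)$. So the hypothesis holds for odd $n$.

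Combining Theorem \ref{ithm:main} with Lemma \ref{lem:total}, we obtain:

\begin{cor}
If $c$ is an $E_\infty$-map and $E$ is complex oriented, then
$$
\hat{x} \cup \hat{x} = j\bigl( \mathcal{P}(\tilde{x})|_{\RP^2} \bigr)
$$
for every $\hat{x} \in \h{E}^*(X)$ of odd degree.
\end{cor}

For $E = MU$, this expresses the square by tom Dieck's operation. For $E = \EM\Z$, it reads $\hat{q} = j \circ \Sq^{n-1} \circ \rho \circ I$ by (\ref{eq:ordinary}). Since $H^{2n-1}(X; \R/\Z) = \Hom(H_{2n-1}(X; \Z), \R/\Z)$, this is the main theorem of \cite{Go}.


\section{Differential $K$-theory}
\label{sec:K}

We take $V = \R[b^{\pm 1}]$ for $K$ and $V = \R[b^{\pm 2}]$ for $KO$, where $\deg b = -2$. The map $c$ is the Chern character, which is an $E_\infty$-map. For a sum $\omega$ of forms of odd degree, we put
$$
\Psi(\omega) = \sum_{k \ge 0} 2^{k-1} \omega_{2k+1}.
$$


\subsection{The untwisted case}

\begin{prop} \label{prop:untwisted}
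Theorem \ref{ithm:K} (b) and (c) hold, and so does (a) for $\tau = 0$.
\end{prop}

\begin{proof}
The Bott elements lift to units in $\h{K}^{-2}(\pt) = \Z$ and $\h{KO}{}^{-8}(\pt) = \Z$. So we may change $n$ by the period. For (a) take $n = -3$, and for (b) take $n = -3$ or $-7$. Theorem \ref{ithm:main}, Proposition \ref{prop:Sq_K} (b) and (\ref{eq:j_rho}) give
$$
\hat{x} \cup \hat{x} = j(\rho(\theta)) = a\bigl( \tfrac{1}{2}\ch(\theta) \bigr) = a(\Psi(R(\hat{x}))).
$$

For (c), suppose first that $n = -1$. Proposition \ref{prop:Sq_K} (a) gives $\hat{x} \cup \hat{x} = j(e) \cdot \lambda^2(x)$. The Bockstein of $e$ is $(\xi - 1)|_{\RP^1} = \eta \neq 0$, so $j(e) = \hat{\eta}$.

Now let $n = -5$. Let $y \in KO^4(\HP^2)$ be the tautological quaternionic line bundle minus the trivial one, and $\hat{y}$ a lift of $y$. The isomorphism $\Lambda^2(W \otimes W') \cong (S^2W \otimes \Lambda^2W') \oplus (\Lambda^2W \otimes S^2W')$ for quaternionic bundles respects the real structures. It gives, for virtual bundles,
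$$
\lambda^2(yx) = y^2 \lambda^2(x) + x^2 \lambda^2(y) - 2\lambda^2(y)\lambda^2(x).
$$
Here $x^2$ is a product on the suspension $S^1 \wedge X_+$, so it vanishes. Applying the case $n = -1$ to $\hat{y} \times \hat{x}$ and using $2\hat{\eta} = 0$, we get
$$
y^2 \times (\hat{x} \cup \hat{x}) = \hat{\eta} \cdot \lambda^2(yx) = y^2 \times (\hat{\eta} \cdot \lambda^2(x))
$$
in $KO^*(\HP^2 \times X; \R/\Z)$. Since $1, y, y^2$ is a basis of $KO^*(\HP^2)$ over $KO^*(\pt)$, we can cancel $y^2$.
\end{proof}

As in \cite{Go}, the formula has a consequence for Chern-Simons theory.

\begin{cor}
On a closed $5$-dimensional spin manifold $X$, the functional $(\hat{x}, \hat{y}) \mapsto \int_X \hat{x} \cup \hat{y} \in \R/\Z$ on $\h{K}^{-1}(X) \times \h{K}^{-1}(X)$ is $SL(2, \Z)$-invariant.
\end{cor}

\begin{proof}
It suffices to show that $\int_X \hat{x} \cup \hat{x} = 0$. Modulo $\Z$, this integral is
$$
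\int_X \hat{A}(X) \wedge \Psi(\omega)
= 2 \int_X \Bigl( \omega_5 - \frac{p_1}{24} \wedge \omega_1 \Bigr) + \frac{1}{16} \int_X p_1 \wedge \omega_1.
$$
The first integral on the right is an index, and hence an integer. The second is three times the signature of a spin $4$-manifold dual to the integral class $[\omega_1]$. It is divisible by $16$ by Rokhlin's theorem.
\end{proof}


\subsection{The twisted case}

We describe a model of twisted differential $K$-theory in which the product and the complex conjugation are visible. It is a concrete version of the construction in \cite{B-N}, based on Snaith's equivalence $\Sigma^\infty_+ \CP^\infty[b^{-1}] \simeq K$ \cite{Sn}, as in \cite{B-N-V}. This equivalence is induced by the inclusion of line bundles into vector bundles, so it respects the $E_\infty$-structures and the conjugations.

Following \cite{H-S}, we use smooth singular cochains to form the complex
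$$
\check{C}^q(X) = C^q(X; \Z) \times C^{q-1}(X; \R) \times \Omega^q(X), \quad
\check{d}(z, f, \omega) = (\delta z, \, \omega - z - \delta f, \, d\omega).
$$
By the de Rham theorem, its cohomology is $H^*(X; \Z)$. A \textit{$B$-field} is a cocycle $\tau \in \check{C}^3(X)$. We write $H$ for its $3$-form and $[\tau] \in H^3(X; \Z)$ for its class.

For $r \in \Z$ and a smooth map $U \to X$ from a Euclidean space, consider the simplicial set and the complex
$$
L_r(U) = \{ s \in \check{C}^2(U \times \Delta^\bullet) \mid \check{d}s = r\tau \}, \qquad
\Omega_r(U) = (\Omega^*(U; V), \, d - rbH).
$$
Each $L_r(U)$ is a torsor under $L_0(U)$. The simplicial group $L_0(U)$ is a $K(\Z, 2)$. Indeed, $0 \to \Z \to \check{C}^0 \to \check{C}^1 \to L_0 \to 0$ is exact on $U \times \Delta^\bullet$, and the two middle terms are acyclic, being sums of modules over the acyclic simplicial rings $C^0(\Delta^\bullet; \Z)$ and $C^\infty(\Delta^\bullet)$. The spaces $L_1(U)$ of trivializations of $\tau$ are the fibres of a principal $\CP^\infty$-bundle $Q \to X$, on whose total space $[\tau]$ vanishes.

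If $s$ is a simplex of $L_r(U)$ with $2$-form $F$, then $dF = rH$. So $e^{bF}$ is a $0$-cocycle of $\Omega_r$. The assignment $s \mapsto e^{bF}$ converts sums into products, and defines maps
$$
\Sigma^\infty_+ L_r(U) \longrightarrow \lvert \EM\Omega_r(U \times \Delta^\bullet) \rvert \simeq \EM\Omega_r(U),
$$
which together form a map of $\Z$-graded $E_\infty$-ring spectra. The Bott class in $\pi_2\Sigma^\infty_+L_0(U)$ goes to the unit $b$. Inverting it, we obtain $c : K_r(U) \to \EM\Omega_r(U)$. Here $K_0(U) \simeq K$, and $c$ is the Chern character for $r = 0$. The $K_r(U)$ form the local system of $K$-modules defining $r\tau$-twisted $K$-theory \cite{A-B-G}.

Taking the limit over all $U \to X$, we get a triple $(K(X; r\tau), \Omega_r(X), c)$. We denote its groups by $\h{K}^n(X; r\tau)$. They are natural in $(X, \tau)$, and have products adding the twists. They also have the following two properties.
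\begin{itemize}
\item[(i)] If $\tau = \check{d}s$, where $s$ has the $2$-form $F$, then addition of $rs$ gives isomorphisms $\h{K}^*(X) \cong \h{K}^*(X; r\tau)$. These respect the products, and respect $R$ and $a$ when forms are multiplied by $e^{rbF}$.
\item[(ii)] The flat classes in $\h{K}^n(X; r\tau)$ form the twisted $K$-group of degree $n-1$ with coefficients in $\R/\Z$. By the universal coefficient theorem for $K$-modules, this is $\Hom(K_{n-1}(X; -r\tau), \R/\Z)$. Here $K_*(X; -r\tau)$ is the homology of $X$ with coefficients in $K_{-r}$.
\end{itemize}

The rest of this subsection uses only naturality, the products, (i) and (ii). It therefore applies to any model with these properties.

The next lemma is a splitting principle. For $r = \pm 1$ it follows from Khorami's universal coefficient theorem \cite{Kh}, whose spectral sequence we use. We need the case $r = 2$.

\begin{lem} \label{lem:splitting}
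Let $r \neq 0$, and let $u \in \h{K}^*(X; r\tau)$ be flat. If $f^*u = 0$ for every smooth map $f : Z \to X$ such that $f^*[\tau] = 0$, then $u = 0$.
\end{lem}

\begin{proof}
Each class in $K_*(Q)$ comes from a finite complex mapping to $Q$. We may replace this complex by a manifold $Z$ whose map $f$ to $X$ is smooth, and then $f^*[\tau] = 0$. By (ii), it is therefore enough to prove that $K_*(Q) \to K_*(X; -r\tau)$ is surjective.

The ring $\Lambda = K_0(\CP^\infty)$ consists of the polynomials in $\Q[w]$ which are integer valued on $\Z$, where $w$ is the generator of $H_2(\CP^\infty; \Z)$. The pairing with the $i$th power of the Hopf bundle is the evaluation at $i$. We make $\Z$ into a $\Lambda$-module by the evaluation at $-r$. Since $K_{-r}$ is associated to $Q$ by the $(-r)$th power of the Hopf bundle, we have
$$
K_*(X; -r\tau) = \pi_* \bigl( (K \wedge Q_+) \wedge_{K \wedge \CP^\infty_+} K \bigr).
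$$
The K\"unneth spectral sequence for this group has $E^2 = \Tor^\Lambda_*(K_*(Q), \Z)$, and the map in question is its edge homomorphism. So it suffices to show that $\Tor^\Lambda_i(K_*(Q), \Z) = 0$ for $i > 0$.

Let $p$ be a prime. By Fermat's little theorem, $g^p = g$ for every $g \in \Lambda/p$. Hence $\Lambda/p$ is von Neumann regular, and all of its modules are flat. As $\Lambda$ and $\Z$ are torsion free, any $\Lambda/p$-module $J$ satisfies
$$
\Tor^\Lambda_i(J, \Z) = \Tor^{\Lambda/p}_i(J, \Z/p) = 0 \qquad (i > 0).
$$
By extensions and filtered colimits, the same vanishing holds for every $\Lambda$-module which is a torsion group. The kernel and cokernel of $K_*(Q) \to K_*(Q) \otimes \Q$ are such modules. So for $i > 0$, the group $\Tor^\Lambda_i(K_*(Q), \Z)$ injects into
$$
\Tor^{\Q[w]}_i \bigl( H_*(Q; \Q), \, \Q[w]/(w + r) \bigr).
$$
This group is zero for $i \ge 2$, and is the kernel of $w + r$ on $H_*(Q; \Q)$ for $i = 1$. The kernel is zero, because $w$ raises the homological degree and $r \neq 0$.
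\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:K} (a)]
Put $\omega = R(\hat{x})$, so that $d\omega_{2k+1} = H \wedge \omega_{2k-1}$. Then $(d - 2H)\Psi(\omega) = 0$. Since also $\omega \wedge \omega = 0$, the class
$$
u = \hat{x} \cup \hat{x} - a(\Psi(\omega)) \in \h{K}^{2n}(X; 2\tau)
$$
is flat. It is natural in $X$, so by Lemma \ref{lem:splitting} we may assume that $\tau = \check{d}s$. For a $2$-form $F$, we have $\Psi(e^F \wedge \omega') = e^{2F} \wedge \Psi(\omega')$. Hence the isomorphisms in (i) identify $u$ with the corresponding class for $\tau = 0$. That class vanishes by Proposition \ref{prop:untwisted}.
\end{proof}


\subsection{Ramond-Ramond fields}

The maps $s \mapsto -s$ and $b \mapsto -b$ define the conjugation $\h{K}^n(X; \tau) \to \h{K}^n(X; -\tau)$. The product $\hat{x} \cup \bar{\hat{y}}$ is induced by
$$
L_1 \times L_1 \to L_0, \ \ (s, s') \mapsto s - s', \qquad
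\Omega_1 \otimes \Omega_1 \to \Omega_0, \ \ \omega \otimes \omega' \mapsto \omega \wedge \bar{\omega}'.
$$
These maps strictly intertwine the transposition with the conjugation, and commute with $s \mapsto e^{bF}$. So they give a $\Z_2$-pairing from the triple of $K(X; \tau)$ to the triple of $K^X$, on which $\Z_2$ acts by conjugation.

We have $K^{h\Z_2} = KO$, and the Bott element refines to an invertible $\Z_2$-map $b : S^{1+\xi} = \CP^1 \to K$ \cite{At2}. For $x \in K^n(X; \tau)$, we define
$$
N(x) = b^n P(x) \in [S^0, K^X]_{\Z_2} = KO^0(X).
$$

Let $Y$ be a closed Riemannian spin manifold of dimension $8d+1$. We use the following description of $\int_Y : \h{K}^0(Y) \to \R/\Z$, valid up to sign conventions which do not affect the result (\cite{F-L,Kl}; the models agree by \cite{B-S}). First, $\int_Y a(\alpha) = \int_Y \hat{A}(Y) \wedge \alpha$. Second, a Hermitian vector bundle $W$ with connection naturally defines a class in $\h{K}^0(Y)$, whose curvature is the Chern character form. Its integral is the reduced eta invariant $\frac{1}{2}(\eta_{\mathrm{APS}}(D_W) + \dim\ker D_W)$ of the Dirac operator. On flat classes in $\h{KO}$, the integral is the Gysin map with coefficients in $\R/\Z$.

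\begin{lem} \label{lem:real}
For $\hat{z} \in \h{KO}{}^0(Y)$, the integral of the complexification of $\hat{z}$ is $\frac{1}{2}\ind_2 z$.
\end{lem}

\begin{proof}
Both sides are additive. If $\hat{z} = a(\alpha)$, then the components of $\alpha$ have degrees congruent to $3$ modulo $4$, and both sides vanish. So it suffices to treat one lift of the class of each real vector bundle $W$.

Pull $W$ back from a Grassmannian of subspaces of an odd-dimensional Euclidean space. On the Grassmannian, choose a lift of the tautological class whose curvature is the Chern character form of the standard connection. This manifold has no real cohomology in odd degrees, so a class in its $\h{K}^0$ is determined by $I$ and $R$. Hence the complexification of the lift is the class of the complexified bundle with connection.

For the pull-back of this lift to $Y$, the integral is thus the reduced eta invariant of $D_W$, formed with an orthogonal connection. In dimension $8d+1$, the operator $\sqrt{-1}D_W$ is real, so the spectrum of $D_W$ is symmetric and $\eta_{\mathrm{APS}}(D_W) = 0$. Finally, $\dim\ker D_W \equiv \ind_2 W \bmod 2$ by the mod $2$ index theorem \cite{A-S}.
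\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:RR}]
(a) For the triple of a point, $b^n$ lifts to a $\Z_2$-map $\hat{b}_n : S^{n(1+\xi)} \to \h{K}(-2n)$. Indeed, by (\ref{eq:fibre}) the obstruction lies in a subspace of $\pi_{2n}\EM(V/V^{\ge -2n}) = 0$. Homotopy fixed points commute with pull-backs, and $(\EM\Omega)^{h\Z_2} = \EM(\Omega^{\Z_2})$ for a complex $\Omega$ over $\R$. So we obtain a class
$$
\hat{z} = \hat{b}_n \cdot P(\hat{x}) \in [S^0, \h{K^Y}(0)]_{\Z_2} = \h{KO}{}^0(Y).
$$
It satisfies $I(\hat{z}) = N(x)$, and its complexification is $\pm b^n \hat{x} \cup \bar{\hat{x}}$. Now apply Lemma \ref{lem:real}.

(b) By Theorem \ref{ithm:K} (c), we have
$$
\int_Y \hat{x} \cup \hat{x} = \hat{\eta} \cdot \ind_2 \lambda^2(x) \in KO^{-8d-4}(\pt; \R/\Z) \cong \R/\Z.
$$
By periodicity, it remains to see that $\hat{\eta}\eta^2 = \frac{1}{2}$ in $KO^{-4}(\pt; \R/\Z)$. The element $\hat{\eta}\eta$ is non-zero, since its Bockstein is $\eta^2$. The cofibration $\Sigma KO \overset{\eta}{\to} KO \to K$ and the vanishing of $K^{-5}(\pt; \R/\Z)$ show that multiplication by $\eta$ is injective on $KO^{-3}(\pt; \R/\Z)$. So $\hat{\eta}\eta^2$ is non-zero. As it is killed by $2$, it equals $\frac{1}{2}$.
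\end{proof}

For example, take $x = 1$ in (a) and $x = \eta$ in (b). Since $N(1) = 1$ and $\lambda^2(\eta) = \eta$, both self-pairings are non-zero exactly when the Dirac operator of $Y$ has an odd-dimensional kernel.


\end{document}
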